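\documentclass[a4paper]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\title{{\bf Supercanonical metrics on relative canonical bundles:\\ a short proof of Tsuji's theorems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent We give short proofs of Tsuji's theorems on the existence of the supercanonical AZD and on its variation in projective families. The first follows from the mean value inequality and Fatou's lemma. The second is deduced from the Ohsawa--Takegoshi theorem with a nonsharp constant, without direct images or any positivity theorem for Bergman kernels. The proof also shows that the relative metric restricts to the supercanonical AZD on every smooth fiber.
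\end{abstract}
\tableofcontents

\section{Introduction}
Let $X$ be a projective manifold whose canonical bundle $K_X$ is pseudoeffective. In \cite{t1}, H.~Tsuji proved two theorems. The first produces a distinguished singular hermitian metric $\hat h_{can}$ on $K_X$. The second says that this metric varies with semipositive curvature in projective families. The aim of this article is to simplify the proofs of both. They are formulated with the following notion.

\begin{definition}{\em {\bf (AZD)}}
A singular hermitian metric $h$ on a line bundle $L$ over a compact complex manifold is an analytic Zariski decomposition (AZD) if its curvature current is semipositive and, for each $m\geqq 0$, every global holomorphic section of $mL$ is square integrable with respect to $h^m$. $\square$
\end{definition}

We write psh for plurisubharmonic, and we allow a psh function to be identically $-\infty$. A semipositively curved metric is always represented by its psh local weights, which are required to be locally integrable. A star denotes upper semicontinuous regularization. A volume form is a nonnegative form of top degree, possibly with zeros. In coordinates we identify it with its density with respect to $|dz|^2=\prod_j\sqrt{-1}\,dz_j\wedge d\bar z_j$.

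\subsection{The supercanonical AZD $\hat h_{can}$}
Fix a smooth positive volume form $dV$ on $X$, and let $A$ be an ample line bundle with a smooth metric $h_A$. We call $A$ {\bf sufficiently ample} if there is a constant $C_A$ with the following property. For every line bundle $L$ with a semipositively curved singular metric $h_L$, and every $x$ with $h_L(x)<\infty$, some $\sigma\in H^0(X,A+L)$ satisfies
\begin{equation}\label{interp}
h_Ah_L|\sigma|^2(x)=1,\qquad \int_X h_Ah_L|\sigma|^2\,dV\leqq C_A .
\end{equation}
This is one of the standing hypotheses on $A$ in \cite[Section 1.2]{t1}. All high multiples of an ample line bundle satisfy it (see the Appendix).

To a section $\sigma$ of $A+mK_X$, $m\geqq 1$, we attach the volume form
\[
v_\sigma:=(h_A|\sigma|^2)^{\frac1m}.
\]
We put
\[
u^A_m:=\sup\Big\{v_\sigma\ ;\ \sigma\in H^0(X,A+mK_X),\ \int_Xv_\sigma\leqq 1\Big\},
\qquad \hat K^A_\infty:=\limsup_{m\to\infty}u^A_m .
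\]
In the notation of \cite{t1}, $u_m^A=h_A^{1/m}\hat K^A_m$.

\begin{theorem}[{\cite[Theorem 1.7]{t1}}]\label{main}
If $A$ is sufficiently ample, then $\hat h_{can,A}:=1/(\hat K^A_\infty)^*$ is an AZD of $K_X$. Moreover
\[
\hat h_{can}:=1\Big/\Big(\sup_A\,(\hat K^A_\infty)^*\Big)^*,
\]
with the supremum over all ample line bundles, is a well defined AZD of $K_X$ and depends only on $X$. $\square$
\end{theorem}

The metric $\hat h_{can}$ is the {\bf supercanonical AZD}. Tsuji bounds $\hat K_\infty^A$ from below by means of an auxiliary AZD, its Bergman kernels and Demailly's approximation theorem. We replace this step by Fatou's lemma. Our proof uses no $L^2$ estimate: of (\ref{interp}) it needs only the consequence that $H^0(X,A+mK_X)\neq0$ for $m\geqq 0$.

\subsection{The maximal volume form $\mu_X$}
For families we use a second description of $\hat h_{can}$.

\begin{definition}
A volume form on a complex manifold $M$, compact or not, is psh if it is locally $e^\varphi|dz|^2$ with $\varphi$ psh. The maximal volume form of $M$ is the pointwise supremum
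\[
\mu_M:=\sup\Big\{v\ ;\ v \mbox{ is a psh volume form on } M,\ \int_Mv\leqq1\Big\}. \quad\square
\]
\end{definition}

On a connected manifold, the nonzero psh volume forms are the inverses of the semipositively curved metrics on the canonical bundle.

\begin{theorem}\label{envelope}
For sufficiently ample $A$ we have $\hat h_{can,A}=\hat h_{can}=\mu_X^{-1}$. In particular $\hat h_{can}$ has minimal singularities. $\square$
\end{theorem}

The envelope $\mu_X$ is due to Tsuji (\cite{t2}, \cite[Section 1.6]{t3}), who introduced it as a K\"ahler analogue of $\hat h_{can}^{-1}$. Theorem \ref{envelope} is essentially the algebraic approximation theorem of Berman and Demailly \cite[Section 5]{b-d}, in which the ample twist is allowed to vary with $m$; see also \cite{la}. We prove it in Section \ref{comparison}.

\subsection{Variation of $\hat h_{can}$}

\begin{theorem}\label{family}
Let $f:X\longrightarrow S$ be a surjective projective morphism with connected fibers between connected complex manifolds, and let $S^\circ$ be the set of its regular values. Suppose that $K_{X_s}$ is pseudoeffective for some $s\in S^\circ$. Then this holds for all $s\in S^\circ$, and $K_{X/S}$ carries a singular hermitian metric $\hat h_{can}$ such that
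\begin{enumerate}
\item the curvature current of $\hat h_{can}$ is semipositive on $X$;
\item for every $s\in S^\circ$, the restriction $\hat h_{can}|X_s$ is the supercanonical AZD of $K_{X_s}$.
\end{enumerate}
It is the only metric which satisfies $1$, and satisfies $2$ for almost every $s$. $\square$
\end{theorem}

This contains \cite[Theorem 1.10]{t1} and its later form \cite[Theorem 1.12]{t3}. In both of these the equality in 2 is obtained for almost every $s$. Theorem \ref{family} shows that no smooth fiber is exceptional, which answers the question in \cite[Remark 1.11]{t1}. As in \cite{t1}, Siu's theorem follows.

\begin{corollary}[\cite{s1,s2}]\label{pg}
The plurigenera of the fibers of a smooth projective family are locally constant. $\square$
\end{corollary}

The earlier proofs of Tsuji's variation theorem first construct, for each $m$ and $A$, a semipositively curved metric on $A+mK_{X/S}$ from the direct image of this bundle. This rests on Kawamata's semipositivity theorem or on the positivity of relative Bergman kernels \cite{b-p1}. One must then deal with the fibers where base change may fail, extend the metrics across the singular fibers, pass to regularized limits in $m$ and $A$, and compare the result with the metrics of the fibers. The recent account of the projective case in \cite[Section 2.1]{lpwz} also goes through these Bergman metrics. (The main result of that paper concerns K\"ahler families, and uses a different metric.)

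We construct no intermediate metrics on the family. We take the forms $\mu_{X_s}$ as they stand and check the mean value inequality. The proof rests on two facts:
\[
\mu_{\mathrm{fiber}}\leqq C\cdot\mu_{\mathrm{total\ space}},\qquad\qquad
\mu_{M^k}(x,\dots,x)=\mu_M(x)^k .
\]
The first, for a family over a unit ball, gives the mean value inequality up to the error $\log C$. It also gives the bound near the singular fibers. The second removes the error.

The simplification lies in this arrangement, and the individual devices are known. The first fact is a pointwise form of the quantitative extension of metrics studied by Berndtsson and P\u aun \cite{b-p3}. We prove it by Siu's induction \cite{s1}, in the form of \cite[Lemma 3.7]{t1}, and by the $L^{2/m}$ iteration of \cite{b-p2}, which also serves in \cite{b-p2,p-t} to control singular fibers. Deducing psh variation from an extension theorem is an idea of Guan and Zhou \cite{g-z}; see also \cite{hps}. Removing the constant by fiber powers is an idea of Deng, Wang, Zhang and Zhou \cite{dwzz}, following Berndtsson \cite{be}. All of these steps are proved below.

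Besides the $L^2$ extension theorem (Theorem \ref{ot}) and, in the Appendix, H\"ormander's estimate, we use the following classical facts (\cite[Chapter I]{d}, \cite[Theorem 4.1.9]{h}).
\begin{itemize}
\item[(P1)] For psh functions locally uniformly bounded above, the regularized supremum of a family and the regularized upper limit of a sequence are psh.
\item[(P2)] On a ball, such a sequence has a subsequence which either tends to $-\infty$ locally uniformly or converges in $L^1_{loc}$ to a psh function.
\item[(P3)] A psh function defined off a proper analytic subset, and locally bounded above near that subset, extends to a psh function.
\end{itemize}

\section{Proofs of Theorems \ref{main} and \ref{envelope}}

\subsection{Upper estimate of $\hat K_\infty^A$}\label{up}
Choose finitely many coordinate unit balls, each relatively compact in a larger coordinate ball, such that the concentric balls of radius $1/2$ cover $X$. On each unit ball any $A$ is trivial and $h_A=e^{-a}$ with $a$ bounded. If $\int_Xv_\sigma\leqq1$, the mean value inequality for $|\sigma|^{2/m}$ gives
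\[
v_\sigma\leqq C\,e^{2\sup|a|/m}
\]
on the ball of radius $1/2$, where $C$ depends only on $\dim X$. So for each $A$ the sequence $u^A_m$ is uniformly bounded, and $\hat K^A_\infty$ has a bound independent of $A$.

The form $u_m^A$ is continuous, being a supremum over a compact set of sections, and $\log u^A_m+a/m$ is psh. By (P1), both $(\hat K^A_\infty)^*$ and $(\sup_A(\hat K^A_\infty)^*)^*$ are psh volume forms. A change of $h_A$ multiplies $u_m^A$ by $e^{O(1/m)}$, so neither of them depends on the metrics $h_A$.

\subsection{Completion of the proof of Theorem \ref{main}}
Let $A$ be sufficiently ample. Since $A+mK_X$ has a nonzero section, $\int_Xu_m^A\geqq1$. Fatou's lemma for uniformly bounded sequences yields
\[
\int_X\hat K^A_\infty\geqq\limsup_{m\to\infty}\int_Xu^A_m\geqq1 .
\]
Hence the two psh volume forms above are nonzero. Thus $\hat h_{can}\leqq\hat h_{can,A}$ are singular hermitian metrics with semipositive curvature.

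Let $\ell\geqq 1$ and $\eta\in H^0(X,\ell K_X)$ with $\int_X|\eta|^{2/\ell}=1$. As in \cite[Theorem 2.9]{t1}, take a nonzero $\tau\in H^0(X,A)$ with $h_A|\tau|^2\leqq1$. The section $\tau\eta^k$ shows that
\[
u^A_{k\ell}\geqq(h_A|\tau|^2)^{\frac1{k\ell}}\,|\eta|^{\frac2\ell}.
\]
Letting $k\to\infty$, we get $\hat K^A_\infty\geqq|\eta|^{2/\ell}$ wherever $\tau\neq0$. Therefore $|\eta|^2\hat h_{can}^\ell\leqq|\eta|^2\hat h_{can,A}^\ell\leqq1$ almost everywhere, and both metrics are AZD's. This proves Theorem \ref{main}. $\square$

\subsection{Comparison of $\hat h_{can}$ and $\mu_X$}\label{comparison}
For any complex manifold $M$, the form $\mu_M$ is locally bounded by the mean value inequality. By definition,
\begin{equation}\label{basic}
v\leqq\mu_M\int_Mv,\qquad\qquad \mu_M|U\leqq\mu_U
\end{equation}
for every psh volume form $v$ of finite mass and every open set $U\subset M$.

We need two lemmas, and both will be used again in Section 3. In the first, $T$ may be a point, and values are compared in a local frame of $K_{Y/T}$.

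\begin{lemma}\label{limit}
Let $g:Y\longrightarrow T$ be a holomorphic submersion, and let $(A,h_A)$ be a line bundle on $Y$ with a smooth metric. Let $x_j\to x$ in $Y$, and put $t_j=g(x_j)$, $t=g(x)$. Let $w_j$ be volume forms of mass at most $1$ on $Y_{t_j}$. Assume either that the $w_j$ are psh, or that $w_j=v_{\sigma_j}$ with $\sigma_j\in H^0(Y_{t_j},A+m_jK_{Y_{t_j}})$ and $m_j\to\infty$. Then
\[
\limsup_{j\to\infty}w_j(x_j)\leqq\mu_{Y_t}(x).
\]
In particular $y\mapsto\mu_{Y_{g(y)}}(y)$ is upper semicontinuous on $Y$. $\square$
\end{lemma}
{\bf Proof.} Pass to a subsequence such that $w_j(x_j)$ tends to the upper limit and the $w_j$, viewed as measures on $Y$, converge against compactly supported continuous functions. The limit $w$ is carried by $Y_t$ and has mass at most $1$.

Take a small product chart $P\times T'$ around a point of $Y_t$, with $P$ a ball. On $P\times\{t_j\}$ the density of $w_j$ is $e^{\varphi_j+o(1)}$, where $\varphi_j$ is psh on $P$ and the error is uniform. The mean value inequality bounds the $\varphi_j$ locally uniformly from above. By (P2), along a further subsequence $e^{\varphi_j}\to e^\varphi$ in $L^1_{loc}(P)$ for some psh $\varphi$. So $w$ has density $e^\varphi$ in this chart. Psh functions which agree almost everywhere are equal, hence $w$ is a psh volume form on $Y_t$, and $w\leqq\mu_{Y_t}$.

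In a chart around $x$, the value $e^{\varphi_j(x_j)}$ is at most the mean of $e^{\varphi_j}$ on the ball of radius $r$ about $x_j$. Let $j\to\infty$ and then $r\to0$. We get $\lim w_j(x_j)\leqq w(x)$, as required. For the last assertion, choose psh forms $w_j$ with $w_j(x_j)\geqq\mu_{Y_{t_j}}(x_j)-1/j$. $\square$\vspace{3mm}

For volume forms $w$ and $v$, with $v>0$ almost everywhere, H\"older's inequality reads
\begin{equation}\label{holder}
\int w\leqq\Big(\int w^mv^{1-m}\Big)^{\frac1m}\Big(\int v\Big)^{1-\frac1m}.
\end{equation}

\begin{lemma}[{cf. \cite[Section 2.2]{t1}}]\label{peak}
Let $A$ be sufficiently ample on $X$, and let $v$ be a psh volume form of mass $1$. There is a constant $b$ such that, for all $m\geqq1$ and $x\in X$, some $\sigma\in H^0(X,A+mK_X)$ satisfies
\[
v_\sigma(x)=v(x),\qquad\int_Xh_A|\sigma|^2v^{1-m}\leqq b,\qquad\int_Xv_\sigma\leqq b^{\frac1m}.\quad\square
\]
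\end{lemma}
{\bf Proof.} If $v(x)=0$, take $\sigma=0$. Otherwise apply (\ref{interp}) to $(L,h_L)=(mK_X,v^{-m})$. This gives the first two properties with $b=C_A\sup_X(v/dV)$. The third follows from (\ref{holder}). $\square$\vspace{3mm}

\noindent{\bf Proof of Theorem \ref{envelope}.} By Lemma \ref{limit} with $T$ a point, $\mu_X$ is upper semicontinuous and $\hat K^A_\infty\leqq\mu_X$ for every $A$. If $A$ is sufficiently ample, Lemma \ref{peak} gives $u^A_m\geqq b^{-1/m}v$, hence $\hat K^A_\infty\geqq v$, for each psh $v$ of mass $1$. So $\hat K^A_\infty=\mu_X$. The first inequality in (\ref{basic}) says that $\mu_X^{-1}$ has minimal singularities. $\square$

\section{Variation of $\hat h_{can}$ in projective families}

\subsection{Comparison of a fiber with the total space}
Let $B_r\subset\mathbb C^d$ be the ball of radius $r$ about $0$. By a {\bf family over $B_r$} we mean a closed complex submanifold $Y\subset\mathbb P^N\times B_r$ whose projection $g:Y\longrightarrow B_r$ is surjective, has connected fibers, and has $0$ as a regular value. Fibers other than $Y_0$ may be singular. We identify $K_{Y/B_r}$ with $K_Y$, and so $K_{Y_0}$ with $K_Y|Y_0$, by means of $dt_1\wedge\dots\wedge dt_d$.

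We use the Ohsawa--Takegoshi theorem (\cite{o-t,m}) in the following standard form; see \cite[Theorem 14.4]{hps} or \cite[Theorem 4.1]{dwzz}.

\begin{theorem}\label{ot}
There is a constant $C_d$, depending only on $d$, with the following property. Let $Y$ be a family over $B_1$, and let $h$ be a semipositively curved singular metric on a line bundle $L$ over $Y$, with $h|Y_0\not\equiv\infty$. Then every $\sigma\in H^0(Y_0,K_{Y_0}+L)$ with $\int_{Y_0}h|\sigma|^2<\infty$ has an extension $\tilde\sigma\in H^0(Y,K_Y+L)$ such that
\[
\int_Yh|\tilde\sigma|^2\leqq C_d\int_{Y_0}h|\sigma|^2.\quad\square
\]
\end{theorem}
The value of $C_d$ will play no role.

\begin{proposition}\label{key}
Let $Y$ be a family over $B_2$, and put $Y'=g^{-1}(B_1)$. Then
\[
\mu_{Y_0}\leqq C_d\cdot\mu_{Y'}
\]
at every point of $Y_0$. $\square$
\end{proposition}
{\bf Proof.} Let $v$ be a psh volume form of mass $1$ on $Y_0$, and let $x\in Y_0$ with $v(x)>0$. We must show that $v(x)\leqq C_d\,\mu_{Y'}(x)$. Let $(A,h_A)$ be a power of ${\cal O}(1)$ with its Fubini--Study metric, so high that $A|Y_0$ is sufficiently ample. For $m\geqq1$ consider the finite dimensional Hilbert space
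\[
E_m:=\Big\{\sigma\in H^0(Y_0,A+mK_{Y_0})\ ;\ \|\sigma\|^2:=\int_{Y_0}h_A|\sigma|^2v^{1-m}<\infty\Big\}.
\]

{\em Step 1. Every $\sigma\in E_m$ extends to a section of $A+mK_Y$ on $Y$.}

For $m=1$, apply Theorem \ref{ot}, rescaled to $B_2$, to $(A,h_A)$. Suppose that an orthonormal basis $\{e_i\}$ of $E_m$ has extensions $\tilde e_i$. Lemma \ref{peak} and the Cauchy--Schwarz inequality give $v^m\leqq b\,h_A\sum|e_i|^2$ on $Y_0$. Hence $h:=1/\sum|\tilde e_i|^2$ is a semipositively curved metric on $A+mK_Y$ with
\[
h|Y_0\leqq b\,h_Av^{-m}.
\]
Every element of $E_{m+1}$ is therefore square integrable for $h$, and extends by Theorem \ref{ot}.\vspace{2mm}

{\em Step 2. Let $0\neq\sigma\in E_m$, $m\geqq2$, and let $I$ be the infimum of $\int_{Y'}v_{\tilde\sigma}$ over all extensions $\tilde\sigma$ of $\sigma$ to $Y'$. Then $I\leqq C_d\int_{Y_0}v_\sigma$.}

By Step 1, $I$ is finite, because $Y'$ is relatively compact in $Y$. For any extension $\tilde\sigma$, the metric
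\[
h_Av_{\tilde\sigma}^{1-m}=h_A^{\frac1m}|\tilde\sigma|^{-2\frac{m-1}m}
\]
on $A+(m-1)K_{Y'}$ has semipositive curvature, and the squared norm of $\sigma$ for this metric is $\int_{Y_0}v_\sigma$. Theorem \ref{ot} provides an extension $\sigma'$ with $\int_{Y'}v_{\sigma'}^mv_{\tilde\sigma}^{1-m}\leqq C_d\int_{Y_0}v_\sigma$. By (\ref{holder}),
\[
I\leqq\int_{Y'}v_{\sigma'}\leqq\Big(C_d\int_{Y_0}v_\sigma\Big)^{\frac1m}\Big(\int_{Y'}v_{\tilde\sigma}\Big)^{1-\frac1m}.
\]
Taking the infimum over $\tilde\sigma$ replaces the last integral by $I$, and the claim follows.\vspace{2mm}

Now apply Step 2 to the sections given by Lemma \ref{peak} at $x$. We obtain $\tilde\sigma_m\in H^0(Y',A+mK_{Y'})$ with
\[
v_{\tilde\sigma_m}(x)=v(x),\qquad\int_{Y'}v_{\tilde\sigma_m}\leqq C_d\,b^{\frac1m}+\frac1m .
\]
Rescale these sections so that the masses are $1$, and apply Lemma \ref{limit} to $Y'$, with $T$ a point. This gives $v(x)\leqq C_d\,\mu_{Y'}(x)$. $\square$

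\subsection{Semipositivity of the curvature}
Let $f:X\longrightarrow S$ be as in Theorem \ref{family}, and put $X^\circ=f^{-1}(S^\circ)$. Define a relative volume form $\mu$ on $X^\circ$ by
\[
\mu|X_s:=\mu_{X_s}\qquad(s\in S^\circ).
\]

\begin{lemma}\label{product}
For a compact complex manifold $M$ we have $\mu_{M^k}(x,\dots,x)=\mu_M(x)^k$. $\square$
\end{lemma}
{\bf Proof.} The forms $v(x_1)\cdots v(x_k)$ give the inequality $\geqq$. Conversely, let $V$ be a psh volume form on $M^k$. It is psh in each variable, so $k$ successive applications of (\ref{basic}) give
\[
V(x,\dots,x)\leqq\mu_M(x)\int_{y\in M}V(y,x,\dots,x)\leqq\dots\leqq\mu_M(x)^k\int_{M^k}V.\quad\square
\]

\begin{proposition}\label{psh}
In every local holomorphic frame of $K_{X/S}$ on $X^\circ$, the function $\log\mu$ is psh. $\square$
\end{proposition}
{\bf Proof.} It is upper semicontinuous by Lemma \ref{limit}. Let $\gamma$ be a holomorphic map from the disc $B_2\subset\mathbb C$ to a small open subset of the domain of the frame, and put $\phi=\log\mu\circ\gamma$. Write $\langle\,\cdot\,\rangle$ for the area mean over $B_1$. It suffices to prove that $\phi(0)\leqq\langle\phi\rangle$.

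Pull back $X$ by $f\circ\gamma$, and let $Z\longrightarrow B_2$ be the $k$-th fiber power of the result. By the Segre embedding, $Z$ is a family over $B_2$. It is smooth over $B_2$, its fibers are $Z_t=(X_{f(\gamma(t))})^k$, and it has the section $z(t)=(\gamma(t),\dots,\gamma(t))$. The given frame and $dt$ trivialize $K_Z$ near this section, and by Lemma \ref{product}
\[
\log\mu_{Z_t}(z(t))=k\phi(t).
\]

Let $Z'$ be the part of $Z$ over $B_1$, and let $V$ be a psh volume form of mass at most $1$ on $Z'$. Write $V=V_t\,|dt|^2$ and $\rho(t)=\int_{Z_t}V_t$. Applying (\ref{basic}) on $Z_t$, we find
\[
\log V(z(t))\leqq k\phi(t)+\log\rho(t).
\]
The left side is subharmonic in $t$. By Jensen's inequality and Fubini's theorem, $\langle\log\rho\rangle\leqq\log\langle\rho\rangle\leqq0$. Hence $\log V(z(0))\leqq k\langle\phi\rangle$. Taking the supremum over $V$ and using Proposition \ref{key}, we obtain
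\[
k\phi(0)=\log\mu_{Z_0}(z(0))\leqq\log C_1+\log\mu_{Z'}(z(0))\leqq\log C_1+k\langle\phi\rangle .
\]
The constant $C_1$ does not depend on $k$. Divide by $k$ and let $k\to\infty$. $\square$

\subsection{Completion of the proof of Theorem \ref{family}}
We first check that $\mu$ is not identically zero on any smooth fiber. By hypothesis $\mu\not\equiv0$ on the connected manifold $X^\circ$. So $\mu>0$ almost everywhere by Proposition \ref{psh}, and $\mu_{X_s}\not\equiv0$ for a dense set of $s\in S^\circ$. For these $s$ the definition of $\mu_{X_s}$ gives $\int_{X_s}\mu\geqq1$. Since $\mu$ is upper semicontinuous and $f$ is proper, Fatou's lemma extends this inequality to all $s\in S^\circ$. Thus every $K_{X_s}$ is pseudoeffective, and $\mu^{-1}|X_s$ is its supercanonical AZD by Theorem \ref{envelope}.

Next we extend $\mu$ to $X$. Let $d=\dim S$. Around any point of $S$ choose a coordinate ball $B_3$ over which $X$ embeds in $\mathbb P^N\times B_3$, and identify $K_{X/S}$ with $K_X$ over it. For $s\in S^\circ\cap B_{1/2}$, the unit ball $B_1(s)$ about $s$ contains $B_{1/2}$. Proposition \ref{key}, centered at $s$, and (\ref{basic}) give
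\[
\mu\leqq C_d\cdot\mu_{f^{-1}(B_1(s))}\leqq C_d\cdot\mu_{f^{-1}(B_{1/2})}\qquad\mbox{on }X_s .
\]
The right side is independent of $s$ and locally bounded on the whole manifold $f^{-1}(B_{1/2})$. By (P3), $\log\mu$ extends as a psh weight across the proper analytic subset $X\setminus X^\circ$. The metric $\hat h_{can}:=\mu^{-1}$ has properties 1 and 2.

Finally, suppose that another semipositively curved metric satisfies 2 for almost every $s$. Its psh weights agree with those of $\hat h_{can}$ almost everywhere, and hence everywhere. This proves Theorem \ref{family}. $\square$\vspace{3mm}

\noindent{\bf Proof of Corollary \ref{pg}.} Let $0\neq\eta\in H^0(X_s,mK_{X_s})$ with $m\geqq1$. Then Theorem \ref{family} applies, and $|\eta|^{2/m}\hat h_{can}$ is bounded on $X_s$ by (\ref{basic}). So $\int_{X_s}|\eta|^2\hat h_{can}^{m-1}<\infty$, and $\eta$ extends to a neighbourhood of $X_s$ by Theorem \ref{ot}. Hence the $m$-th plurigenus is lower semicontinuous in $s$. It is upper semicontinuous by Grauert's theorem. $\square$

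\section{Appendix}
For completeness we recall the standard reason why high multiples $A$ of an ample line bundle satisfy (\ref{interp}). The property does not depend on $h_A$ or $dV$.

Let $n=\dim X$, and fix a K\"ahler form $\omega$. From a finite atlas choose, for each $x\in X$, a coordinate unit ball $(U,z)$ centered at $x$. Let $\chi(z)\geqq 0$ be a fixed cutoff function with compact support in the ball and equal to $1$ near $0$, and put $\psi=n\chi\log|z|^2\leqq0$. The currents $\sqrt{-1}\partial\bar\partial\psi$ have a lower bound independent of $x$. So for a high multiple $A$, with a positively curved $h_A$, the metric $h_Ae^{-\psi}dV$ on $A-K_X$ has curvature at least $\omega$ for every $x$.

Given $(L,h_L)$ with $h_L(x)<\infty$, Theorem \ref{ot} for the identity map of $U$ gives a section $\sigma_0$ of $A+L$ on $U$ with $h_Ah_L|\sigma_0|^2(x)=1$ and uniformly bounded $L^2$ norm. The weight $\psi$ is bounded on the support of $\bar\partial\chi$. H\"ormander's estimate for singular metrics on projective manifolds (\cite[Chapter 5]{d2}) therefore solves $\bar\partial\xi=\sigma_0\bar\partial\chi$ with $\int_Xh_Ah_L|\xi|^2e^{-\psi}dV$ bounded independently of $x$ and $(L,h_L)$. Near $x$ the section $\xi$ is holomorphic and $e^{-\psi}=|z|^{-2n}$, so $\xi(x)=0$. Then $\sigma=\chi\sigma_0-\xi$ satisfies (\ref{interp}). $\square$

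\end{document}
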